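\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Blow-up for the DLSS equation]{Finite time blow-up for the Derrida--Lebowitz--Speer--Spohn equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask whether smooth positive solutions of the Derrida--Lebowitz--Speer--Spohn equation, the gradient flow of the Fisher information, stay smooth. Global weak solutions are known in every dimension, but their regularity has been an open problem. We show that the answer is negative in high dimensions. For every $p>1$ and every sufficiently large $n$, there is a smooth positive solution on the $n$-dimensional torus whose $L^p$ norm blows up in finite time, while its entropy production stays bounded. The proof trades the Hessian of $\ln u$ for the Laplacian of $\sqrt u$and uses $1/n$ as a small parameter to construct self-similar solutions. The second order log Poincar\'e inequality of Fu, Lu and Zhang shows that the density cannot become unbounded when $n\le3$.
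\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}
\subsection{Blow-up and the Second Order Log Poincar\'e Inequality}

Let $\T^n=\R^n/(2\pi\mathbb Z)^n$, and let $u>0$ solve the Derrida--Lebowitz--Speer--Spohn (DLSS) equation
\begin{equation}\label{dlss}
\partial_tu=-\sum_{i,j}\partial_i\partial_j\big(u\,\partial_i\partial_j\ln u\big)
=-2\operatorname{div}\Big(u\nabla\frac{\Delta\sqrt u}{\sqrt u}\Big).
\end{equation}
The equation was derived in \cite{DLSS} for interface fluctuations in a spin system. It is also the field free quantum drift-diffusion model at zero temperature, and the Wasserstein gradient flow of the Fisher information \cite{GST}. The mass is conserved, and the entropy $E(t)=-\int u\ln u\,dx$ satisfies
\begin{equation}\label{Eprime}
E'(t)=\int_{\T^n}u\,|\nabla^2\ln u|^2\,dx .
\end{equation}

Bleher, Lebowitz and Speer \cite{BLS} constructed positive classical solutions on the circle for a short time, and raised the question whether they persist for all time. Global weak solutions were obtained by J\"ungel and Pinnau \cite{JP} for $n=1$, by J\"ungel and Matthes \cite{JM} for $n\le3$, and by Gianazza, Savar\'e and Toscani \cite{GST} for all $n$. Fischer \cite{F} proved uniqueness in a natural class of weak solutions. The entropy is monotone, the Fisher information is monotone, and the flow is a contraction for the $L^2$ distance of $\sqrt u$. In spite of this structure, to our knowledge neither global regularity for large data nor a singularity arising from smooth positive data has been established in any dimension. Our goal is to settle the question in all large dimensions.

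We write $|x|$ for the distance from $x$ to $0$. The main result is the following.

\begin{theorem}\label{th:main}
Given $p>1$, there is $n_0$ with the following property. For each $n\ge n_0$ there exist $T>0$, $k\in(0,1-1/p)$, $C>0$ and a positive solution $u\in C^\infty(\T^n\times[0,T))$ of \eqref{dlss} such that
\begin{equation}\label{twosided}
C^{-1}\le\big(T-t+|x|^4\big)^{n(1-k)/4}\,u(x,t)\le C\qquad\text{on }\T^n\times[0,T).
\end{equation}
In particular, $\|u(t)\|_{L^\infty}\to\infty$ and $\|u(t)\|_{L^p}\to\infty$ as $t\to T$.
\end{theorem}

Positive smooth solutions are unique, since $\ln u$ solves the semilinear parabolic equation \eqref{logeq} below. Hence the smooth positive datum $u(\cdot,0)$ has no global smooth solution.

For an a priori bound, we use the recent work of Fu, Lu and Zhang \cite{FLZ} on the concavity of entropy along the heat flow. Their second order log Poincar\'e inequality rests on bounding the integral in \eqref{Eprime} from below by $\frac4n\int(\Delta\sqrt u)^2$. This bound limits what can happen in a fixed dimension.

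\begin{proposition}\label{pr:bound}
Let $u$ be a smooth positive solution of \eqref{dlss} on $\T^n\times[0,T)$. Then $E'(t)$ and $\|\sqrt{u(t)}\|_{H^2}$ are bounded on $[0,T)$. Consequently, $u(t)$ is bounded in $L^\infty$ if $n\le3$, in every $L^p$ with $p<\infty$ if $n=4$, and in $L^{n/(n-4)}$ if $n\ge5$.
\end{proposition}

The two statements together give:

\begin{corollary}
Let $p_n$ be the supremum of the exponents $p$ for which no smooth positive solution on $\T^n$ blows up in $L^p$ in finite time. Then $p_n>1$ for every $n$, and $p_n\to1$ as $n\to\infty$.
\end{corollary}

\begin{remark}
The integrals $\int u^p$ are known to be Lyapunov functionals for a range of $p$ that shrinks to $1$ as $n$ grows \cite{JM}. By the corollary, no other a priori estimate can avoid this loss.
\end{remark}

\begin{remark}
The number $n_0$ is not explicit. The solution in Theorem \ref{th:main} stays bounded below, so the theorem does not decide whether a positive solution can touch zero. In particular, the one dimensional question of \cite{BLS} is not settled here.
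\end{remark}

\subsection{Self-similar Solutions}
The singularity in Theorem \ref{th:main} is modeled on an exact solution in $\R^n$.

\begin{theorem}\label{th:ss}
Given $k_0\in(0,1)$, for each sufficiently large $n$ there exist $k\in(0,k_0)$ and a smooth positive radial function $U$ on $\R^n$ such that
\begin{equation}\label{ustar}
u_*(x,t)=\tau^{-n(1-k)/4}\,U\big(x/\tau^{1/4}\big),\qquad \tau=-t>0,
\end{equation}
solves \eqref{dlss}. Moreover, $|\xi|^{n(1-k)}U(\xi)$ has a finite positive limit at infinity, and $|\nabla^j\ln U|\le C_j(1+|\xi|)^{-j}$ for all $j\ge1$.
\end{theorem}

The inequality of \cite{FLZ} proves Proposition \ref{pr:bound} directly. For Theorem \ref{th:ss}, we again work with $\Delta\sqrt u$ in place of $\nabla^2\ln u$, and we take $1/n$ as a small parameter. As $n\to\infty$, the profile equation reduces to a first order equation. The exponent $k$ is selected by the vanishing of a Stokes constant of that equation.

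Several ingredients have a history. The substitution $v=\sqrt u$ in \eqref{dlss} is classical, and a flat version of the inequality of \cite{FLZ} appears in \cite{JM}. Selection of a parameter by exponentially small terms goes back to Kruskal and Segur \cite{KS}, and was applied formally to thin film rupture in \cite{CTW}. Blow-up profiles for compressible fluids were found in \cite{MRRS} through a sign change of a related kind. The passage from a profile to a localized solution by adjusting finitely many unstable modes is a standard scheme, see for example \cite{CRS}.

Here is the plan. Section 2 proves Proposition \ref{pr:bound} and derives the profile equations. Section 3 solves them in the limit $n=\infty$. Section 4 proves Theorem \ref{th:ss}, and Section 5 proves Theorem \ref{th:main}.

\section{\bf Square Root of the Density and the Profile Equations}

\subsection{The A Priori Bound}
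We recall the main step in the proof of \cite[Lemma 2.1]{FLZ}. If $u=v^2$, where $v$ is a smooth positive function on a closed $n$-dimensional manifold, then
\begin{equation}\label{flz}
\frac1n\int(\Delta v)^2\le\frac14\int u\,|\nabla^2\ln u|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:bound}]
Put $v=\sqrt u$ and $Q=\Delta v/v$. Equation \eqref{dlss} reads $v_t=-\Delta^2v+(\Delta v)^2/v$. So $w=v_t$ satisfies $w_t=-\Delta^2w+2Q\Delta w-Q^2w$, and
\[
\frac12\frac d{dt}\int w^2=-\int(\Delta w-Qw)^2\le0 .
\]
This is the infinitesimal form of the known contraction property. Fix $\delta\in(0,1)$ with $H^2\subset L^{2+2\delta}$. By \eqref{Eprime} and \eqref{flz},
\[
\frac4n\|\Delta v\|_2^2\le E'(t)=-4\int v_t\,v\ln v\le4\|v_t(0)\|_2\|v\ln v\|_2\le C\big(1+\|v\|_{H^2}^{1+\delta}\big).
\]
Since $\|v\|_2$ is constant and $1+\delta<2$, both $\|v\|_{H^2}$ and $E'$ are bounded. The last assertion is the Sobolev embedding.
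\end{proof}

\subsection{The Profile Equations}
From now on $h=2/n$ and $D=s\,\frac d{ds}$. We consider the system
\begin{equation}\label{sys}
\begin{cases}
q'=\Lambda,\\
2h\,Dg=1+sq-g^2+2h(g-1),\\
h\,D\Lambda=k-g(1+\Lambda).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:profile}
Let $n\ge4$, and let $(q,g,\Lambda)$ be a real solution of \eqref{sys} on $(0,\infty)$ that is bounded near $0$, with $\liminf_{s\to0}g>0$. Let $U>0$ be a radial function with
\begin{equation}\label{defU}
\xi\cdot\nabla\ln U=n\big(g(s)-1\big),\qquad s=|\xi|^2/(2n).
\end{equation}
Then $U$ extends to a smooth positive function on $\R^n$, and \eqref{ustar} solves \eqref{dlss}.
\end{lemma}

\begin{proof}
The second equation is $2hD(g-1)+(g+1-2h)(g-1)=sq$. Since $g$ is bounded near $0$ and $g+1-2h\ge g$, variation of constants gives $g-1=O(s)$. So $U$ is $C^1$ and positive at the origin.

On radial functions $\xi\cdot\nabla=2D$. Hence
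\[
|\xi|^2\frac{\Delta\sqrt U}{\sqrt U}=nDg+\frac{n^2}4(g^2-1)-n(g-1)=\frac{n^2}4\,sq,
\]
that is, $\Delta\sqrt U=\frac n8q\sqrt U$. This holds weakly across the origin. The other two equations give
\[
\nabla_\xi q=\frac{\xi\Lambda}n,\qquad 1+\Lambda=\frac{nk}{U(\xi)}\int_0^1U(r\xi)\,r^{n-1}dr .
\]
Thus $U\in C^j$ implies $q\in C^{j+1}$, and then $U\in C^{j+1}$ by elliptic regularity. So $U$ is smooth.

Finally, $\nabla(\Delta\sqrt{u_*}/\sqrt{u_*})=x\Lambda/(8\tau)$. Therefore the right side of \eqref{dlss} equals
\[
-\frac{\operatorname{div}(x\,u_*\Lambda)}{4\tau}=-\frac{nu_*}{4\tau}\big(g\Lambda+hD\Lambda\big)=\frac{nu_*}{4\tau}(g-k)=\partial_tu_* .\qedhere
\]
\end{proof}

\section{\bf The Profile Equation in Infinite Dimension}

For $h=0$, system \eqref{sys} reduces to
\begin{equation}\label{red}
q'=\Lambda=\frac kg-1,\qquad g=(1+sq)^{1/2}.
\end{equation}
In this section we prove the following.

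\begin{proposition}\label{pr:outer}
There are arbitrarily small $k_*>0$ with the following property. For $k$ near $k_*$, equation \eqref{red} has a solution $(q_k,g_k,\Lambda_k)$ that depends continuously on $k$ and is holomorphic near $[0,\infty)\cup\Sigma$, where $\Sigma=\{|s|\ge R_1,\ 0\le\arg s\le 7\pi/20\}$ and $R_1$ is fixed. Moreover:
\begin{itemize}
\item[(a)] $g_k=k+O(|s|^{-2})$ in $\Sigma$, uniformly in $k$;
\item[(b)] $q_{k_*}$ is real and $g_{k_*}>0$ on $[0,\infty)$;
\item[(c)] $\im q_k(0)$ is nonzero for $k\ne k_*$ and changes sign at $k_*$.
\end{itemize}
\end{proposition}

\subsection{A Change of Variables}
Put $\e=k^2$ and
\[
g=\frac{ks^2}{1+s^2}(1+\eta)^{1/2},\qquad
\Phi(s)=\frac{s^2}4+\frac32\ln s-\frac3{4s^2}-\frac1{8s^4}+\frac58 .
\]
Then $\Phi'=(1+s^2)^3/(2s^5)$ and $q=\e s^3(1+s^2)^{-2}(1+\eta)-1/s$. Equation \eqref{red} becomes
\begin{equation}\label{etaeq}
\e\frac{d\eta}{d\Phi}=2(1+\eta)^{-1/2}-2-\e B\,(1+\eta),\qquad B=\frac{2s^4(3-s^2)}{(1+s^2)^4}.
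\end{equation}

We have $\Phi(1)=0$ and $\Phi(i)=\omega:=1+3\pi i/4$. Consider $\Phi$ on $\mathcal Q=\{|s|\ge1,\ 0\le\arg s\le\pi/2\}$.
\begin{itemize}
\item It maps $[1,\infty)$ increasingly onto $[0,\infty)$.
\item On the arc $s=e^{i\vartheta}$ we have $d\Phi/d\vartheta=4ie^{-i\vartheta}\cos^3\vartheta$. So the image of the arc is a concave increasing graph from $0$ to $\omega$.
\item It maps $i[1,\infty)$ injectively onto $\omega+(-\infty,0]$.
\end{itemize}
Also $\Phi=s^2/4+O(\ln|s|)$ at infinity. By the argument principle, $\Phi$ maps the interior of $\mathcal Q$ conformally onto the upper half plane with one set removed, namely the points of height at most $3\pi/4$ that lie on or to the left of the graph. We regard $B$ as a function of $\Phi$ there.

Near $s=i$ we have $\Phi-\omega\sim-(1+s^2)^4/16$. Hence $(\Phi-\omega)B\to-1/2$ as $s\to i$, and $(\Phi-\omega)B$ is bounded on $\mathcal Q$. In the variable $\zeta=(\Phi-\omega)/\e$, equation \eqref{etaeq} takes the form
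\begin{equation}\label{zetaeq}
\frac{d\eta}{d\zeta}=-\eta+F(\eta)-B_\e(\zeta)(1+\eta),
\end{equation}
where $F(\eta)=2(1+\eta)^{-1/2}-2+\eta=O(\eta^2)$ and
\begin{equation}\label{Be}
|B_\e(\zeta)|\le\frac C{|\zeta|},\qquad B_\e(\zeta)\to-\frac1{2\zeta}\quad\text{as }\e\to0 .
\end{equation}

\subsection{Two Solutions and Their Difference}
Fix a large constant $R$, and set
\[
\Pi^+=\{\re\zeta+\im\zeta\ge R\},\qquad \Pi^0=\{\re\zeta-\tfrac4{3\pi}\im\zeta\ge R\}.
\]
Let $S^+$ and $S^0$ be the parts of these half planes where $\im\Phi\ge0$. Both lie in $\Phi(\mathcal Q)$. For $S^0$ this holds because the chord from $0$ to $\omega$ lies below the concave graph. The set $S^0$ is a sector with vertex at $\Phi=R\e$.

Each point of $S^0$ is reached by a segment from the vertex. Each point of $S^+$ is reached by a ray coming from infinity in the direction $e^{-i\pi/4}$. On these paths $\re(\zeta-\zeta')\ge|\zeta-\zeta'|/3$, where $\zeta$ is the end point, and $|\zeta|/|\zeta'|\le1+|\zeta-\zeta'|$. Therefore the map
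\begin{equation}\label{fix}
\eta\longmapsto\int^\zeta e^{\zeta'-\zeta}\big[F(\eta)-B_\e(1+\eta)\big]\,d\zeta'
\end{equation}
is a contraction on a ball of holomorphic functions with the norm $\sup|\zeta\eta|$, once $R$ is large. The radius of the ball does not depend on $R$ or $\e$.

We obtain solutions $\eta^0_\e$ on $S^0$ and $\eta^+_\e$ on $S^+$, continuous in $\e$, with
\begin{equation}\label{etabd}
|\eta(\zeta)|\le C/|\zeta| .
\end{equation}
The solution $\eta^0_\e$ vanishes at $\Phi=R\e$, so it is real for real $\Phi$. The difference $\delta$ of two solutions obeying \eqref{etabd} satisfies
\begin{equation}\label{diff}
\frac{d\delta}{d\zeta}=\big(-1+O(1/|\zeta|)\big)\delta .
\end{equation}
In particular, two such solutions coincide if they share a ray along which $\re\zeta\to-\infty$.

For small $\e$ the point $\Phi=4$ lies in $S^0\cap S^+$. Let $d(\e)$ be the value of $\eta^+_\e-\eta^0_\e$ at this point.

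\begin{lemma}\label{lem:wind}
For small $\e$ we have $d(\e)\ne0$, and a continuous branch of its argument satisfies
\[
\arg d(\e)=\frac{3\pi}{4\e}+O(|\ln\e|).
\]
\end{lemma}

\begin{proof}
We use \eqref{Be}, \eqref{etabd}, Montel's theorem and the uniqueness just noted. As $\e\to0$, the functions $\eta^+_\e$ and $\eta^0_\e$ converge in the interiors of $\Pi^+$ and $\Pi^0$ to solutions $\eta^+$ and $\eta^0$ of
\begin{equation}\label{inner}
\frac{d\eta}{d\zeta}=2(1+\eta)^{-1/2}-2+\frac{1+\eta}{2\zeta}.
\end{equation}
We claim that $\eta^+(2R)\ne\eta^0(2R)$.

Suppose not. Then the two solutions agree on their common domain. Using \eqref{fix} with horizontal rays, we find a third solution of \eqref{inner} on $\{\re\zeta\le-R\}$ obeying \eqref{etabd}. By uniqueness it agrees with $\eta^+$ and with $\eta^0$ on the overlaps. The three half planes cover a neighborhood of infinity. Hence
\[
G=(1+\eta)^{1/2}=1+\sum_{j\ge1}G_j\zeta^{-j}
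\]
is a convergent series for large $|\zeta|$.

Equation \eqref{inner} says that $G=1-\frac13(G^3)'+G^3/(4\zeta)$. If $[G^3]_j$ denotes the coefficient of $\zeta^{-j}$ in $G^3$, then
\[
G_{j+1}=\Big(\frac j3+\frac14\Big)[G^3]_j,\qquad j\ge0 .
\]
All $G_j$ are therefore positive, and $G_{j+1}\ge jG_j$. So the series diverges, which proves the claim.

Now integrate \eqref{diff} along the segment from $\zeta=2R$ to $\zeta=(4-\omega)/\e$, which lies in the convex set $S^0\cap S^+$. We get
\[
d(\e)=(\eta_\e^+-\eta_\e^0)(2R)\,\exp\Big(\frac{\omega-4}\e+O(|\ln\e|)\Big),
\]
with an exponent that is continuous in $\e$. The first factor has a nonzero limit, and $\im\omega=3\pi/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:outer}]
Let $q_k$ correspond to $\eta^+_\e$, and let $s_2>1$ be defined by $\Phi(s_2)=4$. If $R_1$ is large, then $\Phi(\Sigma)\subset S^+$, and (a) follows from \eqref{etabd}.

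Write \eqref{fix} in the variable $\Phi$ on the ray $4+e^{3\pi i/4}[0,\infty)$. It is a contraction that depends holomorphically on $\e$ near each small positive value. Hence $\im d(\e)=\im\eta^+_\e|_{\Phi=4}$ is real analytic in $\e$. By Lemma \ref{lem:wind} its zeros are isolated, and $\arg d$ crosses every large multiple of $2\pi$. So there are arbitrarily small $\e_*=k_*^2$ such that $d(\e_*)>0$ and $\im d$ changes sign at $\e_*$. Then $q_*=q_{k_*}$ is real on $[s_2,\infty)$.

Next we continue $q_*$ down to $s=0$. Let $q^0$ correspond to $\eta^0_{\e_*}$. We have $\eta^0_{\e_*}=0$ at a point $s_1\in(1,\sqrt3)$, and $B>0$ on $(0,\sqrt3)$. By \eqref{etaeq}, $\eta^0_{\e_*}$ is positive to the left of $s_1$. Together with $(q^0)'>-1$, this shows that $q^0$ continues to $(0,s_2]$ with $1+sq^0>0$.

The right side of \eqref{red} is decreasing in $q$, and $q_*(s_2)>q^0(s_2)$. Hence $q_*$ also continues to $(0,s_2]$, with $q_*-q^0\ge c>0$. It follows that
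\[
1+sq_*\ge cs,\qquad |q_*'|\le1+k_*(cs)^{-1/2}.
\]
So $q_*$ has a finite limit at $0$. Equation \eqref{red} is regular there, and $q_*$ is analytic at $0$. This proves (b).

By continuous dependence, $q_k$ also continues to a neighborhood of $[0,s_2]$ for $k$ near $k_*$. On $[0,s_2]$ both $q_k$ and $\overline{q_k}$ solve \eqref{red}. So $\im q_k$ solves a linear homogeneous equation with a real coefficient, and $\im q_k(0)$ has the sign of $\im q_k(s_2)$. The latter is the sign of $\im d(k^2)$, which gives (c).
\end{proof}

\section{\bf Self-similar Solutions in Large Dimensions}

\subsection{The Linearized System}
Fix $k_*$ as in Proposition \ref{pr:outer}, and denote the corresponding solution by $(q_*,g_*,\Lambda_*)$. By reflection it is holomorphic near $[0,\infty)$ and in $\{|s|\ge R_1,\ |\arg s|\le7\pi/20\}$.

Choose a smooth function $\varphi$ on $\R$ with $0\le\varphi'\le1$, equal to $\varphi_0>0$ for $t\le t_1$ and to $\pi/3$ for large $t$. In this section $t$ denotes $\ln|s|$. Put
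\[
\Gamma=\{e^{t+i\varphi(t)}:t\in\R\},\qquad\Omega=\{e^{t+i\vartheta}:t\in\R,\ |\vartheta|\le\varphi(t)\}.
\]
We take $t_1$ large and then $\varphi_0$ small. The solution is then holomorphic near $\overline\Omega$, with $|g_*|\ge c>0$ and $|\arg g_*|\le\pi/8$ there. Consequently,
\begin{equation}\label{damp}
\re\big[(1+i\varphi')g_*\big]\ge c>0\quad\text{on }\Gamma,\qquad\text{where }\ \frac d{dt}=(1+i\varphi')D .
\end{equation}
By Cauchy's estimates,
\[
|g_*-k_*|+|Dg_*|+|\Lambda_*|+|D\Lambda_*|\le C(1+|s|)^{-2}\quad\text{in }\Omega .
\]

For $k=k_*+\kappa$ we look for a solution of \eqref{sys} in the form
\begin{equation}\label{ansatz}
q=q_*+a,\qquad g=g_*+\kappa+b,\qquad\Lambda=\Lambda_*+c .
\end{equation}
Then $z=(a,b,c)$ must solve
\begin{equation}\label{lin}
\begin{cases}
a'=c,\\
2hDb=sa-2g_*b+f_1,\\
hDc=-(1+\Lambda_*)b-g_*c+f_2,
\end{cases}
\end{equation}
with $f=(f_1,f_2)=f(z)$ given by
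\begin{equation}\label{fz}
\begin{aligned}
f_1&=-2g_*\kappa-(\kappa+b)^2+2h(g_*+\kappa+b-1-Dg_*),\\
f_2&=-\kappa\Lambda_*-(\kappa+b)c-hD\Lambda_* .
\end{aligned}
\end{equation}
Let $\nu=1+(h|s|^2)^{1/3}$. For $S=\Gamma$ or $S=\Omega$, define
\[
\|z\|_S=\sup_S\big[(1+|s|)|a|+\nu|b|+\nu^2|c|\big],\qquad\|f\|_S=\sup_S\big[|f_1|+\nu|f_2|\big].
\]
If $\|z\|_\Gamma<\infty$, then $a'=c$ is bounded, so $a(0)$ is defined.

\begin{lemma}\label{lem:lin}
There is a constant $C$ such that the following hold for all small $h>0$.
\begin{itemize}
\item[(a)] For each continuous $f$ with $\|f\|_\Gamma<\infty$, system \eqref{lin} has a unique solution $z=\mathcal Sf$ on $\Gamma$ with finite norm, and $\|z\|_\Gamma\le C\|f\|_\Gamma$.
\item[(b)] There is a fixed integer $m\ge1$ with this property. For $\psi=(0,g_*(1+s)^{-m})$, let $\gamma_h$ be the number $\im a(0)$ for the solution $\mathcal S\psi$. Then $\gamma_h$ has a nonzero limit as $h\to0$.
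\item[(c)] Suppose $f$ is continuous on $\Omega$, holomorphic inside, real on $(0,\infty)$, and $\|f\|_\Omega<\infty$. If $a(0)$ is real, then $\mathcal Sf$ extends to a solution on $\Omega$ that is real on $(0,\infty)$, and $\|\mathcal Sf\|_\Omega\le C\|f\|_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P=sa$, so that $DP=P+s^2c$. Also put
\[
A(s)=\int_0^s\frac{k_*\sigma}{2g_*(\sigma)^3}\,d\sigma=\frac{s^2}{4k_*^2}+O\big(\ln(2+|s|)\big).
\]
Thus $e^A$ has Gaussian decay along $\Gamma$ and is unbounded on $(0,\infty)$.

\emph{Proof of (a).} We first prove the estimate for solutions of finite norm. If it fails, there are $h_j\to0$ and solutions with $\|z_j\|_\Gamma=1$ and $\|f_j\|_\Gamma\to0$. Choose $s_j\in\Gamma$, with parameter $t_j$, at which the expression defining the norm is at least $1/2$. Write $\nu_j=\nu(s_j)$. We pass to subsequences freely and distinguish two cases.

\textbf{Case 1:} $h_j|s_j|^2\ge c>0$. Then $|s_j|\to\infty$ and $1/\nu_j\to\mu\in[0,1)$. Substitute $t=t_j+h_jt'/\nu_j$. The functions $(P,\nu_jb,\nu_j^2c)$ converge locally uniformly in $t'$ to a bounded nonzero solution on $\R$ of
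\begin{equation}\label{const}
\dot P=(1-\mu)^3e^{2\pi i/3}\hat c,\qquad 2\dot{\hat b}=P-2k_*\mu\hat b,\qquad\dot{\hat c}=-\hat b-k_*\mu\hat c .
\end{equation}
The characteristic equation is
\[
2\lambda(\lambda+k_*\mu)^2=(1-\mu)^3e^{-i\pi/3}.
\]
For imaginary $\lambda$ the left side has real part $-4k_*\mu|\lambda|^2\le0$, while the right side has positive real part. So \eqref{const} has no bounded nonzero solution, a contradiction.

\textbf{Case 2:} $h_j|s_j|^2\to0$. On $\{t\le t_j+1\}$ we have $\nu\to1$ and $h_j|DP|\to0$ uniformly. Set
\[
\tilde b=b-\frac P{2g_*},\qquad\tilde c=c+\frac{k_*P}{2g_*^3}=c+A'a .
\]
Since $1+\Lambda_*=k_*/g_*$, these bounded functions satisfy
\[
h_jD\tilde b+g_*\tilde b=o(1),\qquad h_jD\tilde c+g_*\tilde c=-(1+\Lambda_*)\tilde b+o(1).
\]
Integrating from $t=-\infty$ and using \eqref{damp}, we find that $\tilde b,\tilde c\to0$ uniformly on $\{t\le t_j+1\}$. In particular, $(1+|s_j|)|a_j(s_j)|$ is bounded away from zero.

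If $|s_j|\to\infty$, substitute $t=t_j+t'/|s_j|^2$. Then $P$ converges to a bounded nonzero solution on $\R$ of $\dot P=-e^{2\pi i/3}P/(2k_*^2)$, which is impossible.

If $s_j$ is bounded, note that the argument for $\tilde b,\tilde c$ applies on every bounded part of $\Gamma$. The $a_j$ are uniformly Lipschitz on $\Gamma\cup\{0\}$. So they converge to a bounded nonzero solution of $a'+A'a=0$. This is impossible because $e^{-A}$ is unbounded on $\Gamma$. The estimate is proved.

For existence, fix $h$. If a solution is bounded as $t\to-\infty$, then $a=a(0)+\int_0^sc$, and by \eqref{damp} the functions $b$ and $c$ are obtained from $a$ by variation of constants from $-\infty$. The resulting equation for $a$ is a contraction for small $|s|$. So these solutions form an affine line, parametrized by $a(0)$.

As $t\to+\infty$, use the unknowns $(P,\nu b,\nu^2c)$ and the time $dt'=\nu\,dt/h$. The forcing is bounded, and the coefficient matrix converges to that of \eqref{const} with $\mu=0$. Its eigenvalues have arguments $-\pi/9$, $5\pi/9$ and $-7\pi/9$. By the persistence of exponential dichotomies \cite{Co}, the solutions with finite norm near $+\infty$ form an affine plane. By the estimate, the direction of the line is not contained in that of the plane. So they meet in exactly one point of the three dimensional solution space.

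\emph{Proof of (b).} By (a), the solutions $\mathcal S\psi$ are bounded uniformly in $h$. As in Case 2, every limit of $a$ as $h\to0$ is a bounded solution of $a'+A'a=(1+s)^{-m}$ on $\Gamma$. Hence $a(0)\to-\int_\Gamma e^A(1+s)^{-m}ds$. Since $A$ is real on the real axis,
\[
\gamma_h\to\frac1{2i}\int_{\partial\Omega}e^A(1+s)^{-m}ds .
\]
Suppose this limit vanishes for all $m\ge1$. Then the Cauchy integral
\[
\frac1{2\pi i}\int_{\partial\Omega}\frac{e^{A(s)}}{s-w}\,ds
\]
vanishes to infinite order at $w=-1$, and hence everywhere outside $\overline\Omega$. By the jump relation it equals $e^{A(w)}$ inside $\Omega$. But it tends to zero as $w\to+\infty$, a contradiction.

\emph{Proof of (c).} The system is linear, so $z=\mathcal Sf$ continues to $\Omega$. Integrating along arcs $|s|=\text{const}$, we see that $z$ is bounded near $0$ in $\Omega$. Then $\overline{z(\bar s)}$ is a solution that is bounded near $0$ and has the same $a(0)$. By the parametrization in (a), it equals $z$. So $z$ is real on $(0,\infty)$, and the bound in (a) holds on all of $\partial\Omega\setminus\{0\}$.

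For large $|s|$, the coefficient matrix of the system for $(P,\nu b,\nu^2c)$ is $O(\nu/h)$. Integration along arcs gives $|z|\le C_h\exp(C_h|s|^{2/3})$. The set $\Omega$ lies in the sector $|\arg s|\le\pi/3$, where $\hat\nu=1+h^{1/3}s^{2/3}$ is holomorphic and $|\hat\nu|$ is comparable to $\nu$, uniformly in $h$. The Phragm\'en--Lindel\"of principle, applied to $(1+s)a$, $\hat\nu b$ and $\hat\nu^2c$, finishes the proof.
\end{proof}

\subsection{The Nonlinear System}

\begin{proof}[Proof of Theorem \ref{th:ss}]
Take $k_*<k_0$. We solve \eqref{lin}--\eqref{fz} with an extra forcing term $\beta\psi$, and then choose $\kappa$ so that $\beta=0$.

By \eqref{fz}, on either $\Gamma$ or $\Omega$,
\begin{equation}\label{lip}
\begin{aligned}
\|f(0)\|&\le C(|\kappa|+h),\\
\|f(z)-f(\tilde z)\|&\le C\big(|\kappa|+h+\|z\|+\|\tilde z\|\big)\|z-\tilde z\| .
\end{aligned}
\end{equation}
Let $f$ be as in Lemma \ref{lem:lin}(c). By part (b), there is a unique real number $\beta(f)$ such that $\mathcal S(f+\beta(f)\psi)$ has real $a(0)$. It is linear in $f$, and $|\beta(f)|\le C\|f\|_\Omega$. By part (c) and \eqref{lip}, the map
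\[
z\longmapsto\mathcal S\big(f(z)+\beta(f(z))\psi\big)
\]
is a contraction on a small ball of functions that are holomorphic in $\Omega$ and real on $(0,\infty)$, provided $|\kappa|+h$ is small. Its fixed point $z$ and the number $\beta=\beta(\kappa,h)$ are continuous in $\kappa$, and $\|z\|_\Omega\le C(|\kappa|+h)$.

To find the sign of $\beta$, we compare $z$ with
\[
z^\kappa=(q_k-q_*,\ g_k-g_*-\kappa,\ \Lambda_k-\Lambda_*).
\]
For small $\kappa$ this is defined on $\Gamma$, by continuous dependence. Proposition \ref{pr:outer}(a) gives, for large $|s|$ and $h\le1$,
\[
|s|\,|q_k-q_*|\le C\big(|\kappa|+|s|^{-2}\big),\qquad
\nu|g_k-g_*-\kappa|+\nu^2|\Lambda_k-\Lambda_*|\le C|s|^{-2/3}.
\]
On bounded parts of $\Gamma$ we have $z^\kappa\to0$ as $\kappa\to0$. So $\|z^\kappa\|_\Gamma\to0$ as $\kappa\to0$, uniformly in $h$.

The triple $(q_k,g_k,\Lambda_k)$ solves \eqref{sys} up to the error
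\[
r=\big(2h(Dg_k-g_k+1),\ hD\Lambda_k\big),\qquad\|r\|_\Gamma\le Ch .
\]
Therefore, on $\Gamma$,
\[
z-z^\kappa=\beta\,\mathcal S\psi+\mathcal S\big(f(z)-f(z^\kappa)-r\big).
\]
By \eqref{lip}, $\|z-z^\kappa\|_\Gamma\le C(|\beta|+h)$. The imaginary part of the first component at $s=0$ now gives
\[
-\im q_k(0)=\beta\big(\gamma_h+o(1)\big)+O(h)\qquad\text{as }(\kappa,h)\to0 .
\]
Fix a small $\kappa_0>0$. By Proposition \ref{pr:outer}(c), the numbers $\beta(\kappa_0,h)$ and $\beta(-\kappa_0,h)$ have opposite signs for all small $h$. So for every large $n$ there is $\kappa\in(-\kappa_0,\kappa_0)$ with $\beta(\kappa,2/n)=0$.

For this $\kappa$, \eqref{ansatz} is a bounded real solution of \eqref{sys} on $(0,\infty)$ with $\inf g>0$. Lemma \ref{lem:profile} gives $U$ and $u_*$. Since $g-k=O(s^{-2/3})$, equation \eqref{defU} shows that $|\xi|^{n(1-k)}U$ has a finite positive limit. Since $g$ is bounded and holomorphic in $\Omega$, Cauchy's estimates give the bounds on $\nabla^j\ln U$.
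\end{proof}

\section{\bf Blow-up on the Torus}

In terms of $y=\ln u$, equation \eqref{dlss} is
\begin{equation}\label{logeq}
\begin{gathered}
y_t+\Delta^2y+\mathcal N(y)=0,\\
\mathcal N(y)=2\nabla y\cdot\nabla\Delta y+|\nabla^2y|^2+\nabla^2y(\nabla y,\nabla y).
\end{gathered}
\end{equation}
Fix $u_*$ from Theorem \ref{th:ss}. We work on $-T\le t<0$ with $T\le1$, and write $\tau=-t$ and $y_*=\ln u_*$. Then
\[
|\nabla^jy_*|\le C_j(\tau^{1/4}+|x|)^{-j},\qquad j\ge1 .
\]
So the linearization of $\mathcal N$ has the form
\[
\mathcal N'(y_*)z=\sum_{j=1}^3A_j\cdot\nabla^jz,\qquad|A_j|\le C(\tau^{1/4}+|x|)^{j-4}.
\]
We use the standard facts that the kernel of $e^{-t\Delta^2}$ and its derivatives decay exponentially, and that $\|\nabla^je^{-t\Delta^2}\|_{L^\infty\to L^\infty}\le C_jt^{-j/4}$.

\begin{lemma}\label{lem:inv}
There are $\alpha\in(0,1)$ and $C$, independent of $T$, with the following property. Put $[F]=\sup\tau^{1-\alpha/4}|F|$. There is a linear map $F\mapsto z=\mathcal R_*F$ such that
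\[
z_t+\Delta^2z+\mathcal N'(y_*)z=F\quad\text{in }\R^n\times(-T,0),
\]
and
\[
|z|\le C[F]\big(T^{\alpha/4}+T^{(\alpha-1)/4}|x|\big),\qquad|\nabla^jz|\le C[F]\,\tau^{(\alpha-j)/4}\quad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Let $X$ be the Banach space of $C^3$ functions that vanish at $0$ and whose derivatives of orders $1,2,3$ are bounded and uniformly continuous. Given $z_0\in X$, solve the homogeneous equation from $t=-1$ by Duhamel's formula, and put
\[
\mathcal Mz_0(x)=z(x/2,-1/16)-z(0,-1/16).
\]
Let $\mathcal M_0$ be the same operator for $\partial_t+\Delta^2$. Then $\|\mathcal M_0^j\|\le C2^{-j}$.

The difference $\mathcal M-\mathcal M_0$ comes from a Duhamel integral whose source is bounded by $C\|z_0\|_X/(1+|x|)$. Its derivatives of orders $1,2,3$ are bounded in $C^{1/2}$ and decay like $1/(1+|x|)$. So $\mathcal M-\mathcal M_0$ is compact. Hence the spectrum of $\mathcal M$ in $\{|\lambda|>1/2\}$ consists of isolated eigenvalues of finite multiplicity. Choose $\alpha\in(0,1)$ so that the circle $|\lambda|=2^{-\alpha}$ misses the spectrum, and let $\Pi$ be the spectral projection for the part outside this circle.

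For a solution of the inhomogeneous equation, put
\[
z_j(x)=z(2^{-j}x,-16^{-j})-z(0,-16^{-j}).
\]
By the self-similarity of $y_*$, we have $z_{j+1}=\mathcal Mz_j+F_j$, where $F_j$ is linear in $F$ and $\|F_j\|_X\le C2^{-\alpha j}[F]$. Take the initial value $z_0=-\sum_{i\ge0}\mathcal M^{-i-1}\Pi F_i$. Then
\[
z_j=\sum_{i<j}\mathcal M^{j-i-1}(1-\Pi)F_i-\sum_{i\ge j}\mathcal M^{j-i-1}\Pi F_i ,
\]
so that $\|z_j\|_X\le C2^{-\alpha j}[F]$. Together with the local estimate on each interval $[-16^{-j},-16^{-j-1}]$, this gives the derivative bounds. These imply $|z_t+\Delta^2z|\le C[F]\tau^{\alpha/4-1}$. The right side is integrable in time, which gives the bound on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:ss} with $k_0=1-1/p$. Choose smooth cutoff functions on $\T^n$ as follows:
\begin{itemize}
\item $\chi=1$ for $|x|\le2$, with support in $\{|x|<3\}$;
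\item $\chi_0=1$ for $|x|\le1/2$, with support in $\{|x|<1\}$;
\item $\chi_1=1$ for $|x|\le1$, with support in $\{|x|<2\}$;
\item $\chi_2=1$ for $|x|\ge1/2$, and $\chi_2=0$ for $|x|\le1/4$.
\end{itemize}
Let $\bar y=\chi y_*$. The error $r=\bar y_t+\Delta^2\bar y+\mathcal N(\bar y)$ is supported in $\{2\le|x|\le3\}$ and is bounded. So $[r]\le CT^{1-\alpha/4}$.

Let $\mathcal R_0$ be the Duhamel operator of $\partial_t+\Delta^2$ on $\T^n$ with zero value at $t=-T$. Since $\alpha<1$, it obeys the bounds of Lemma \ref{lem:inv}. Define
\[
\mathcal RF=\chi_1\mathcal R_*(\chi_0F)+\chi_2\mathcal R_0\big((1-\chi_0)F\big).
\]
Then
\begin{equation}\label{Rbd}
\begin{gathered}
|\mathcal RF|\le C[F]\,T^{(\alpha-1)/4},\\
|\nabla^j\mathcal RF|\le C[F]\,\tau^{(\alpha-j)/4}\quad(j=1,2,3).
\end{gathered}
\end{equation}
Moreover,
\[
\big(\partial_t+\Delta^2+\mathcal N'(\bar y)\big)\mathcal RF=F+\mathcal EF .
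\]
Here $\mathcal EF$ is supported in $\{|x|\ge1/4\}$. It involves at most three derivatives of $\mathcal R_*(\chi_0F)$ and $\mathcal R_0((1-\chi_0)F)$, with bounded coefficients. Hence $[\mathcal EF]\le CT^{1/4}[F]$.

Put $\mathcal N_2(z)=\mathcal N(\bar y+z)-\mathcal N(\bar y)-\mathcal N'(\bar y)z$. Each of its terms carries four derivatives in total and has at least two factors involving $z$. By \eqref{Rbd}, on the ball $[F]\le1$ the map $F\mapsto\mathcal N_2(\mathcal RF)$ has size and Lipschitz constant at most $CT^{\alpha/4}$. So for small $T$ the map
\[
F\longmapsto-r-\mathcal EF-\mathcal N_2(\mathcal RF)
\]
is a contraction of that ball. For its fixed point $F$, the function $y=\bar y+\mathcal RF$ solves \eqref{logeq}.

The function $y_t+\Delta^2y$ is locally bounded on $\T^n\times[-T,0)$. So the derivatives of $y$ up to order three are H\"older continuous for $t>-T$, and Schauder estimates show that $y$ is smooth there. Thus $u=e^y$ is a smooth positive solution of \eqref{dlss} on $\T^n\times[-T/2,0)$.

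Since $\mathcal RF$ is bounded, $u$ is comparable to $e^{\bar y}$, and therefore to $(\tau+|x|^4)^{-n(1-k)/4}$. After a shift of time, this is \eqref{twosided}. Finally, $p(1-k)>1$, so $\|u(t)\|_{L^p}\to\infty$ at the final time.
\end{proof}

\begin{remark}
Theorem \ref{th:main} also holds for the quantum drift-diffusion equation with a temperature $\Theta\ge0$ and a given smooth potential $V$, in which $\operatorname{div}(\Theta\nabla u+u\nabla V)$ is added to the right side of \eqref{dlss}. The new terms in \eqref{logeq} are $\Theta(\Delta y+|\nabla y|^2)+\nabla y\cdot\nabla V+\Delta V$. For $y=\bar y+\mathcal RF$ with $[F]\le1$ they are $O(\tau^{-1/2})$. So they add at most $CT^{1/2-\alpha/4}$ to the size and to the Lipschitz constant of the last map.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS} P. M. Bleher, J. L. Lebowitz and E. R. Speer, \emph{Existence and positivity of solutions of a fourth-order nonlinear PDE describing interface fluctuations}, Comm. Pure Appl. Math. 47 (1994), 923--942.

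\bibitem{CTW} S. J. Chapman, P. H. Trinh and T. P. Witelski, \emph{Exponential asymptotics for thin film rupture}, SIAM J. Appl. Math. 73 (2013), 232--253.

\bibitem{CRS} C. Collot, P. Rapha\"el and J. Szeftel, \emph{On the stability of type I blow up for the energy super critical heat equation}, Mem. Amer. Math. Soc. 260 (2019).

\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{DLSS} B. Derrida, J. L. Lebowitz, E. R. Speer and H. Spohn, \emph{Fluctuations of a stationary nonequilibrium interface}, Phys. Rev. Lett. 67 (1991), 165--168.

\bibitem{F} J. Fischer, \emph{Uniqueness of solutions of the Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models}, Comm. Partial Differential Equations 38 (2013), 2004--2047.

\bibitem{FLZ} X. Fu, J. Lu and Q. S. Zhang, \emph{Concavity and other properties of the entropy on manifolds}, arXiv preprint, August 2026.

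\bibitem{GST} U. Gianazza, G. Savar\'e and G. Toscani, \emph{The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation}, Arch. Ration. Mech. Anal. 194 (2009), 133--220.

\bibitem{JM} A. J\"ungel and D. Matthes, \emph{The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. 39 (2008), 1996--2015.

\bibitem{JP} A. J\"ungel and R. Pinnau, \emph{Global nonnegative solutions of a nonlinear fourth-order parabolic equation for quantum systems}, SIAM J. Math. Anal. 32 (2000), 760--777.

\bibitem{KS} M. D. Kruskal and H. Segur, \emph{Asymptotics beyond all orders in a model of crystal growth}, Stud. Appl. Math. 85 (1991), 129--181.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid I: smooth self-similar inviscid profiles}, Ann. of Math. 196 (2022), 567--778.

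\end{thebibliography}
\end{document}
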